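# $J/\psi$ meson production in SIDIS: the shape function at two loops and its tail at order $\alpha_s^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** At small transverse momentum, color-octet $J/\psi$ production in semi-inclusive deep-inelastic scattering is described by gluon distributions and shape functions. The perturbative tails of these shape functions are known at order $\alpha_s$. Within leading-power factorization, we show that at every order in $\alpha_s$ a single coefficient governs the $^1S_0^{[8]}$ and $^3P_J^{[8]}$ channels, both in the transverse momentum spectrum and in the $\cos2\phi$ distribution. We compute this coefficient at two loops in closed form, including the dependence on the energy fraction $z$ that is usually replaced by $\delta(1-z)$. Together with known anomalous dimensions, this gives the $z$-integrated tail through order $\alpha_s^3$. We also obtain the mean value of $1-z$ at fixed impact parameter at next-to-leading order. It does not depend on the gluon distributions, the hard factors or the long-distance matrix elements.

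## I. Introduction

The semi-inclusive deep-inelastic scattering (SIDIS) process $e\,p\to e'\,J/\psi\,X$ involves the photon virtuality $Q$, the meson mass $M$, a transverse momentum $q_T$ and the hadronic scale $\Lambda_{\rm QCD}$. At large $q_T$ it is described by collinear factorization and nonrelativistic QCD (NRQCD) [1], with long-distance matrix elements (LDMEs) $\langle\mathcal O(n)\rangle$ for the Fock states $n$. At small $q_T$ one uses transverse momentum dependent (TMD) factorization [2], in which the LDMEs become shape functions $\Delta^{[n]}$ [3]. Agreement of the two descriptions at intermediate $q_T$ fixes the tails of the $\Delta^{[n]}$.

Boer, D'Alesio, Murgia, Pisano and Taels [4] performed this matching at lowest order. They found the same tail for $n={}^1S_0^{[8]}$ and $^3P_J^{[8]}$, up to normalization. They left open whether the $\cos2\phi$ distribution involves a different function $\Delta_h^{[n]}$ (see also [5]). The form of the tail was later corrected in Ref. [6]. Ref. [7] derived an operator factorization, in which the shape-function operators do not depend on the gluon polarization, and computed them at one loop. To our knowledge, one loop remains the accuracy reached for this process [8, 9].

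These TMD formulae are proportional to $\delta(1-z)$, although the actual spread in $z$ matters for separating the signal from exclusive production [9]. The region $z\to1$ has been studied for spectra integrated over $q_T$ [10]. A shape function depending on both variables is known at one loop in heavy-quark fragmentation [11].

In this paper we obtain three results.

1. The perturbative shape functions are independent of the octet Fock state at all orders in $\alpha_s$, and $\Delta_h^{[n]}=\Delta^{[n]}$, Eq. (7).
2. Their joint dependence on $z$ and transverse momentum is given in closed form at two loops, Eqs. (12)–(14).
3. Their $z$-integrated tail is given through order $\alpha_s^3$, Eqs. (20) and (21).

Related two-loop Wilson-line correlators are available for other processes. Ref. [12] treats $S$-wave octet hadroproduction, and Ref. [13] boosted top quarks. The constant $c_2$ in Eq. (17) should also follow from either by a change of color factors, so we do not claim it as a new Wilson-line result. Ref. [14] gives the fully differential soft function for heavy-quark hadroproduction in terms of generalized polylogarithms. Its massless–massive dipole contains our two-loop correlator implicitly, as a singular limit. Our calculation is independent of these works, and we have not compared the expressions. We have not found the three results above in the literature.

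Section II reduces the small-$q_T$ limit of the collinear cross section to one correlator. Section III evaluates it at two loops. Section IV derives the tails and the mean energy loss, and Section V concludes. The integrals are computed in two appendices.

## II. From high to intermediate transverse momentum at all orders

Let $P$, $q$ and $P_\psi=Mv$ be the momenta of the proton, the photon and the meson. We neglect the proton mass, set $M=2m_c$ and take $Q\sim M$. We choose light-like vectors with
$$n_+\propto P,\qquad n_+\cdot n_-=2,\qquad v=\tfrac12(n_++n_-),$$
and denote by $\boldsymbol q_T$ the transverse momentum of the photon in this frame. With $z=P\cdot P_\psi/P\cdot q$, the undetected state has
$$n_+\cdot p_X=M\,\frac{1-z}{z}. \tag{1}$$
We write $F_X$ for any of the structure functions $F_{UU,T}$, $F_{UU,L}$ and $F_{UU}^{\cos2\phi_\psi}$ of Ref. [4], and define
$$\widetilde F_X(\nu,q_T)=\int dz\;e^{-\nu M(1-z)/z}\,F_X(z,q_T). \tag{2}$$
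The usual $\delta(1-z)$ approximation keeps only $\nu=0$.

We adopt the two standard assumptions of this subject [1, 7], which we do not prove.

- The coefficient of each LDME is obtained from on-shell amplitudes with quark momenta $P_\psi/2\pm p$, expanded in $p$ before loop and phase-space integration.
- At leading power in $q_T/M$ these amplitudes factorize into hard, collinear and soft parts, and Glauber exchanges cancel as in light-hadron SIDIS.

Our results concern the perturbative regime, where $q_T$ and $1/\nu$ are large compared with $\Lambda_{\rm QCD}$ and with the momenta inside the bound state. We take $\nu\lesssim1/q_T$. Collinear radiation then contributes only $O(q_T^2/M)$ to Eq. (1), so the weight in Eq. (2) acts on soft radiation alone.

At leading power the hard vertex absorbs the photon and one collinear gluon field $\mathcal B^b_\alpha$. Its only possible color structure is a generator $T^a$. The amplitude is therefore
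$$\mathcal A(p)=H^\alpha(p)\,\mathcal B_\alpha^b\,W^b(p),\qquad W^b(p)=\big[Y_{v_1}^\dagger T^aY_{v_2}\big]\,\mathcal Y_+^{ab}. \tag{3}$$
Here $Y_{v_{1,2}}$ are fundamental Wilson lines along $v_{1,2}=v\pm2p/M$, and $\mathcal Y_+$ is an adjoint line along $n_+$. All spin dependence resides in $H^\alpha$.

Next we use charge conjugation. The photon is odd, and the gluon matrix transforms as $A\to-A^T$. An octet pair with spin $S$ and orbital angular momentum $L$ transforms into $(-1)^{L+S}$ times its color transpose. The vertex is thus invariant only if $L+S$ is even, so that at any loop order
$$H^\alpha(-p)=(-1)^S\,H^\alpha(p). \tag{4}$$

The $S$-wave amplitudes are $\mathcal A(0)$, and the $P$-wave amplitudes are given by
$$\partial_p\mathcal A\big|_{p=0}=\partial_pH^\alpha(0)\,\mathcal B^b_\alpha\,W^b(0)+H^\alpha(0)\,\mathcal B^b_\alpha\,\partial_pW^b(0). \tag{5}$$
The second term would make $P$ waves radiate differently from $S$ waves. For spin triplets, however, Eq. (4) gives $H^\alpha(0)=0$, and this term vanishes. Both $^1S_0$ and $^3P_J$ therefore contain the same operator $W^b(0)$. In it the two fundamental lines combine into one adjoint line $\mathcal Y_v$, which leaves the pair in a color octet. It also follows that $^3S_1^{[1]}$, $^3S_1^{[8]}$ and $^3P_J^{[1]}$ have no leading-power term.

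Coulomb exchange with energy of order $q_T$ does not change this conclusion if $\alpha_s^2M/q_T$ is counted as at most of order one. Soft gluons coupled to the total color charge decouple from the Coulomb dynamics into the same line $\mathcal Y_v$ [15]. Each remaining dipole coupling costs a factor $(q_T/M)^{1/2}$.

Squaring the amplitude gives the soft factor
$$S(\nu,b)=\frac1{N_c^2-1}\sum_{X,a,b'}\big|\langle X|\,T[\mathcal Y_v^\dagger\mathcal Y_+]^{ab'}|0\rangle\big|^2\,e^{-\nu\,n_+\cdot K+i\boldsymbol b\cdot\boldsymbol K_T}, \tag{6}$$
where $K$ is the total momentum of $X$. It carries no Lorentz or spin index, so it multiplies $f_1^g$ and $h_1^{\perp g}$ alike.

The gluon TMD includes the square root of the standard soft factor $S_{+-}(b)$ with two light-like lines [2]. What remains is $C=S/\sqrt{S_{+-}}$. After renormalization we obtain
$$\widetilde F_X=\sum_n\mathcal H_X^{[n]}\int\!\frac{d^2\boldsymbol b}{(2\pi)^2}\,e^{-i\boldsymbol b\cdot\boldsymbol q_T}\,\hat g_X(x,\boldsymbol b;\mu,\zeta)\,\hat\Delta^{[n]},\qquad
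\boxed{\hat\Delta^{[n]}=\hat\Delta_h^{[n]}=\langle\mathcal O(n)\rangle\,C(\nu,b;\mu,\zeta)} \tag{7}$$
for $n={}^1S_0^{[8]},{}^3P_J^{[8]}$. Here $x=x_B(1+M^2/Q^2)$ and the $\mathcal H_X^{[n]}$ are hard factors. The function $\hat g_X$ is the Fourier transform of $f_1^g$ or, for $\cos2\phi_\psi$, of the rank-two term containing $h_1^{\perp g}$. Dividing $S_{+-}$ at the rapidity of the meson corresponds to the rapidity scale
$$\zeta_0=(2xP\cdot v)^2=(Q^2+M^2)^2/M^2. \tag{8}$$

Equation (7) applies channel by channel. The $^3S_1^{[1]}$ channel is power suppressed but has a larger LDME, and it must be added separately [16]. The argument does not extend to $^1P_1$ states, for which the second term of Eq. (5) survives.

## III. From small to intermediate transverse momentum at two loops

We work in $d=4-2\epsilon$ dimensions, with $a=\alpha_s(\mu)/4\pi$, $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$ and $a_0=a(1-a\beta_0/\epsilon)$. A bar denotes the complement, $\bar t=1-t$. For the total soft momentum we use
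$$\kappa=n_+\cdot K,\qquad t=\frac{\kappa^2}{\kappa^2+K_T^2},\qquad \eta=\ln\frac{K_T}{\kappa},\qquad |d\eta|=\frac{dt}{2t\bar t}.$$
Non-Abelian exponentiation [17] and dimensional analysis give
$$\ln S=4C_A\int d\eta\int\frac{dK_T^2}{K_T^2}\,\big\langle e^{i\boldsymbol b\cdot\boldsymbol K_T}\big\rangle\,e^{-\nu\kappa}\sum_{l\ge1}(a_0E)^l\varphi_l(t,\epsilon),\qquad E=\frac{(e^{\gamma_E}\mu^2/K_T^2)^\epsilon}{\Gamma(1-\epsilon)}. \tag{9}$$
The brackets denote the azimuthal average. Purely virtual terms are scaleless.

For one gluon $v\cdot K=\kappa/2t$. The eikonal factor is then $2/(\kappa\,v\cdot K)-1/(v\cdot K)^2=4\bar t^{\,2}/K_T^2$, so $\varphi_1=\bar t^{\,2}$. This function has no unique limit when $z\to1$ and $K_T\to0$ together, which is the discontinuity noticed in Ref. [6].

At two loops we need the one-loop soft current for an outgoing massive and an incoming massless leg [18]. It multiplies the eikonal factor by
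$$-2C_Aa\,\Big(\frac{\mu^2\bar t}{K_T^2}\Big)^{\epsilon}\Big[\frac1{\epsilon^2}+\frac{t\ln^2t}{2\bar t}-\frac52\zeta_2+O(\epsilon)\Big].$$
Hence
$$\varphi_2^{RV}=C_A\,\bar t^{\,1+\epsilon}\Big[-\frac{2\bar t}{\epsilon^2}+4\zeta_2\bar t-t\ln^2t+O(\epsilon)\Big]. \tag{10}$$

The emission of two gluons or of a light-quark pair is integrated in Appendix A. The double pole cancels against Eq. (10), and the sum is
$$\varphi_2=\frac{k(\epsilon)}{\epsilon}\,\bar t^{\,1+\epsilon}(\bar t-\epsilon t)+C_A\,\varphi_A(t,\epsilon),\qquad \varphi_A(t,0)=\bar t\,f(t). \tag{11}$$
Here $k(\epsilon)=\beta_0+k_1\epsilon+k_2\epsilon^2+\dots$, with
$$k_1=\tfrac{67}9C_A-\tfrac{20}9T_Fn_f,\qquad k_2=\tfrac{404}{27}C_A-\tfrac{112}{27}T_Fn_f,$$
and
$$\begin{aligned}
f(t)&=(1-2t)\big[\mathrm{Li}_2(\bar t)-3\zeta_2\big]-t\ln^2t+t\Big[1-\frac32\ln t-\frac{1+3t}2\,G(t)\Big],\\
G(t)&=\frac{\mathrm{Li}_2(\sqrt t)-\mathrm{Li}_2(-\sqrt t)-\ln t\;\mathrm{artanh}\sqrt t}{\sqrt t}.
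\end{aligned} \tag{12}$$
Coupling renormalization removes the remaining pole. The sum in Eq. (9) becomes
$$\Phi(t,K_T)=a\,\bar t^{\,2}+a^2\Big[\bar t^{\,2}\Big(k_1+\beta_0\ln\frac{\bar t\mu^2}{K_T^2}\Big)-\beta_0\,t\bar t+C_A\,\bar t\,f(t)\Big]. \tag{13}$$

In the ratio $R=C(\nu,b)/C(0,b)$ the factor $S_{+-}$ cancels. The integrand of $\ln R$ contains $e^{-\nu\kappa}-1$, which removes the rapidity and soft divergences, while the Fourier phase cuts off large $K_T$. We may therefore set $\epsilon=0$:
$$\boxed{\ln R(\nu,b)=4C_A\int_{-\infty}^\infty\! d\eta\int_0^\infty\!\frac{dK_T^2}{K_T^2}\,J_0(bK_T)\,\big(e^{-\nu K_Te^{-\eta}}-1\big)\,\Phi(t,K_T)+O(a^3)} \tag{14}$$
The ratio is independent of $\mu$ and $\zeta$. In momentum space, the connected part of the tail per unit $dz\,d^2\boldsymbol K_T$ is $4C_A\Phi/[\pi z(1-z)K_T^2]$, with $\kappa=M(1-z)/z$.

The normalization $C(0,b)$ is computed in Appendix B. With $L=\ln(\mu^2b^2e^{2\gamma_E}/4)$,
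$$\ln C(0,b;\mu,\zeta_0)=-a\gamma_0L+a^2\Big[-\tfrac12\beta_0\gamma_0L^2-\gamma_1L+c_2\Big]+O(a^3), \tag{15}$$
$$\gamma_0=-2C_A,\qquad\gamma_1=C_A\Big[\Big(4\zeta_2-4\zeta_3-\tfrac{98}9\Big)C_A+\tfrac{40}9T_Fn_f\Big], \tag{16}$$
$$c_2=C_A\Big[\Big(\tfrac{296}{27}-2\zeta_2+12\zeta_2\ln2-15\zeta_3+31\zeta_4\Big)C_A-\tfrac{112}{27}T_Fn_f\Big]. \tag{17}$$

Besides the cancellation of poles, there are two checks on Eq. (13). At $t\to0$ and $\mu=K_T$ it becomes $a+a^2(k_1-2\zeta_2C_A)$, which is the two-loop cusp anomalous dimension divided by $4C_A$. Moreover, Eq. (16) is obtained by integrating Eq. (13), and it equals the known anomalous dimension of a massive color octet [19]. This second check involves every term of $f(t)$.

## IV. TMD factorization and the tails of the shape functions

Through three loops, the hard amplitude for one gluon and one massive octet has the anomalous dimension $-\Gamma\ln(\mu/\sqrt{\zeta_0})+\gamma^g+\gamma^Q$ [19]. The gluon TMD obeys [2]
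$$\frac{d\ln\hat g_X}{d\ln\mu}=\Gamma\ln\frac{\mu^2}{\zeta}-2\gamma^g,\qquad\frac{d\ln\hat g_X}{d\ln\zeta}=-\mathcal D.$$
We expand $\Gamma=\sum_j\Gamma_ja^{j+1}$ and $\gamma^Q=\sum_j\gamma_ja^{j+1}$, and set $\lambda=\ln(\zeta_0/\zeta)$. Since Eq. (7) is independent of $\mu$ and $\zeta$,
$$C(\zeta)=e^{-\lambda\mathcal D}\,C(\zeta_0),\qquad\frac{d\ln C}{d\ln\mu^2}=-\sum_jg_j\,a^{j+1},\qquad g_j=\gamma_j+\tfrac12\lambda\Gamma_j. \tag{18}$$

The required input is known [20–22]. One has $\Gamma_0=4C_A$, $\Gamma_1=4C_A(k_1-2\zeta_2C_A)$ and $\mathcal D|_{L=0}=a^2d_2+O(a^3)$, with $d_2=C_A(k_2-14\zeta_3C_A)$. Casimir scaling holds at three loops and gives
$$\begin{aligned}
\frac{\Gamma_2}{4C_A}={}&C_A^2\Big(\tfrac{245}6-\tfrac{134\pi^2}{27}+\tfrac{11\pi^4}{45}+\tfrac{22}3\zeta_3\Big)+C_AT_Fn_f\Big(\tfrac{40\pi^2}{27}-\tfrac{418}{27}-\tfrac{56}3\zeta_3\Big)\\&+C_FT_Fn_f\Big(16\zeta_3-\tfrac{55}3\Big)-\tfrac{16}{27}T_F^2n_f^2,\\
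\frac{\gamma_2}{C_A}={}&C_A^2\Big(\tfrac{304\pi^2}{27}-\tfrac{343}9-\tfrac{22\pi^4}{45}-\tfrac{740}9\zeta_3-\tfrac{4\pi^2}3\zeta_3+36\zeta_5\Big)\\&+C_AT_Fn_f\Big(\tfrac{356}{27}-\tfrac{80\pi^2}{27}+\tfrac{496}9\zeta_3\Big)+C_FT_Fn_f\Big(\tfrac{110}3-32\zeta_3\Big)+\tfrac{32}{27}T_F^2n_f^2.
\end{aligned}$$

With $e_2=c_2-\lambda d_2$ and $da/d\ln\mu^2=-\beta_0a^2-\beta_1a^3$, the solution of Eq. (18) is
$$\begin{aligned}\ln C(0,b)={}&-ag_0L+a^2\big[e_2-g_1L-\tfrac12\beta_0g_0L^2\big]\\&+a^3\big[e_3-(g_2-2\beta_0e_2)L-(\beta_0g_1+\tfrac12\beta_1g_0)L^2-\tfrac13\beta_0^2g_0L^3\big].\end{aligned} \tag{19}$$
The unknown constant $e_3$ contributes only at $\boldsymbol k_T=0$ at this order. For $j\le3$ and $k_T\neq0$, the Fourier transform of $L^j$ is $-j\ell^{j-1}/(\pi k_T^2)$, where $\ell=\ln(\mu^2/k_T^2)$. Exponentiating Eq. (19), we find for the $z$-integrated tail
$$\boxed{\Delta^{[n]}(k_T^2)=\Delta_h^{[n]}(k_T^2)=\frac{\langle\mathcal O(n)\rangle}{\pi k_T^2}\,\big[aT_1+a^2T_2+a^3T_3+O(a^4)\big]} \tag{20}$$
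with
$$\begin{aligned}
T_1&=g_0,\qquad T_2=g_1+g_0(\beta_0-g_0)\,\ell,\\
T_3&=g_2+(g_0-2\beta_0)e_2+\big[\beta_1g_0+2(\beta_0-g_0)g_1\big]\ell+\tfrac12g_0(\beta_0-g_0)(2\beta_0-g_0)\,\ell^2 .
\end{aligned} \tag{21}$$
For $\zeta=Q^2+M^2$ the first term is
$$-\frac{\alpha_sC_A}{2\pi^2k_T^2}\Big[1+\ln\frac{M^2}{M^2+Q^2}\Big]\langle\mathcal O(n)\rangle,$$
in agreement with Refs. [6, 7]. The terms $T_2$ and $T_3$ are its next two corrections.

The dependence on $z$ leads to a further prediction. According to Eq. (7), the Bessel transform of $\widetilde F_X$ at fixed $b$, divided by its value at $\nu=0$, equals $R(\nu,b)$. The transform uses $J_2$ for $\cos2\phi_\psi$ and $J_0$ otherwise. The TMDs, hard factors and LDMEs all cancel in this ratio.

In particular, the mean energy loss is $M\langle1-z\rangle_b=-\partial_\nu\ln R|_{\nu=0}$ at leading power. To evaluate it we use
$$\int_0^\infty dK\,J_0(bK)\,\{1,\ \ln K\}=\frac1b\,\{1,\ -\ln2b-\gamma_E\}.$$
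The remaining $t$ integral has the weight $1/(\pi\sqrt{t\bar t})$. The averages of $\bar t$ and $\bar t\ln\bar t$ are $\frac12$ and $\frac12-\ln2$, and that of $f$ is given in Eq. (B9). The result is
$$\langle1-z\rangle_b=\frac{C_A\alpha_s}{2Mb}\Big\{1+a\Big[\beta_0(L+2\ln2)+k_1+C_A\big(4\ln2-4\ln^22-2\zeta_2\big)\Big]+O(a^2)\Big\}. \tag{22}$$
It is the same for all three structure functions and does not depend on $Q$. Corrections suppressed by $1/(Mb)$ and nonperturbative energy loss are not included.

## V. Conclusions

Under the factorization assumptions of Section II, the equality of the $S$- and $P$-wave tails found in Ref. [4] holds at all orders. The reason is that charge conjugation removes the only term that could distinguish them. The same function enters the $\cos2\phi$ distribution, which settles the question about $\Delta_h^{[n]}$ in the perturbative regime. We have determined this function at two loops, including its dependence on $z$, and its $z$-integrated tail through order $\alpha_s^3$.

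The analysis does not constrain the shape functions at nonperturbative $b$, where they may depend on the Fock state. Absolute cross sections at the new accuracy also need the loop corrections to $\mathcal H_X^{[n]}$, which we have not computed. Equations (14) and (22) do not need them. The results apply equally to $\psi(2S)$ and to $\Upsilon(nS)$, for which the perturbative window is wider.

## Appendix A: Double-real emission

### 1. Integrand

For two partons with $K=k_1+k_2$ and $s=K^2$, define
$$\rho=\frac{s}{2\kappa\,v\cdot K},\qquad\xi=\frac{s}{4(v\cdot K)^2}=t\rho\bar\rho,\qquad r=\frac{n_+\cdot k_1}{\kappa},\qquad u=\frac{v\cdot k_1}{v\cdot K}.$$
Then $s=K_T^2\,\rho/(\bar t\bar\rho)$ and
$$u=r\bar\rho+\bar r\rho-2\sqrt{r\bar r\rho\bar\rho\,\bar t}\,\cos\chi,$$
where $\chi$ is the azimuth in the rest frame of $K$. We write $\langle\cdots\rangle=\int_0^1dr\,(r\bar r)^{-\epsilon}\langle\cdots\rangle_\chi$, with the normalized weight $\sin^{-2\epsilon}\chi$. We abbreviate
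$$A=\Gamma(1-\epsilon)\Gamma(1+\epsilon),\qquad B=\frac{\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)},$$
so that $\langle1\rangle=B/(1-2\epsilon)$ and $\langle1/r\rangle=-B/\epsilon$.

For legs $i,j$ set $u_i=p_i\cdot k_1/p_i\cdot K$ and
$$\rho_{ij}=\frac{s\,p_i\cdot p_j}{2\,p_i\cdot K\,p_j\cdot K},\qquad X=u_i\bar u_j+\bar u_iu_j,\qquad\Pi=u_i\bar u_iu_j\bar u_j.$$
The double-soft functions of Ref. [23] are $s^2\mathcal I_{ij}=4(X-\rho_{ij})$ for quarks and
$$s^2\mathcal S_{ij}=4(1-\epsilon)X-8\rho_{ij}+\frac2\Pi\Big\{\rho_{ij}(2-X)(X-\rho_{ij})+\big[\rho_{ii}(\rho_{ij}-u_j^3\bar u_i-\bar u_j^3u_i)+(i\leftrightarrow j)\big]\Big\}$$
for gluons. We have omitted single-leg terms, which cancel by color conservation. In our case $\rho_{++}=0$, $\rho_{+v}=\rho$ and $\rho_{vv}=2\xi$. Define
$$8w_g=s^2(2\mathcal S_{+v}-\mathcal S_{++}-\mathcal S_{vv}),\qquad 8w_q=s^2(\mathcal I_{++}+\mathcal I_{vv}-2\mathcal I_{+v}).$$
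With $X$ and $\Pi$ now referring to the pair $(r,u)$, this gives $w_q=\rho-\xi-(r-u)^2$ and
$$w_g=(1-\epsilon)(r-u)^2-2(\rho-\xi)+\frac{\rho(2-X)(X-\rho)}{2\Pi}+\frac{\xi(\rho-r^3\bar u-\bar r^3u)}{\Pi}-\frac{\xi(1+2\xi)}{u\bar u}.$$

The two-body phase space, including $1/2!$ for gluons, leads to
$$\varphi_2^{RR}=\bar t^{\,1+\epsilon}\int_0^1d\rho\,\rho^{-2-\epsilon}\bar\rho^{\,\epsilon}\,\big\langle C_Aw_g+2T_Fn_fw_q\big\rangle. \tag{A1}$$
Partial fractions and the symmetry $(r,u)\to(\bar r,\bar u)$ allow us to replace $w_g$ by $(1-\epsilon)(r-u)^2-4(\rho-\xi)+\rho h$, where
$$h=-2(1-t\bar\rho)\frac{\rho}{ru}+(1-2t\bar\rho)\frac{\bar\rho}{\bar ru}+\frac1r+\frac1u+2t\bar\rho\Big(\frac{r-2\xi}u-1\Big). \tag{A2}$$

### 2. Polynomial terms

In the rest frame of $K$, the quantity $r-u$ is the projection of the parton direction on a vector of squared length $\rho-\xi$. Hence $\langle(r-u)^2\rangle=\langle1\rangle(\rho-\xi)/(3-2\epsilon)$. Since
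$$\int_0^1d\rho\,\rho^{-2-\epsilon}\bar\rho^{\,\epsilon}(\rho-\xi)=-\frac A\epsilon\,(\bar t-\epsilon t),$$
all terms other than $h$ give the first term of Eq. (11), with
$$k(\epsilon)=AB\,\frac{(11-7\epsilon)C_A-4(1-\epsilon)T_Fn_f}{(1-2\epsilon)(3-2\epsilon)},\qquad AB=1+O(\epsilon^3). \tag{A3}$$

### 3. The endpoint $\rho\to0$

At fixed $\rho$ the collinear poles in Eq. (A2) cancel, so the only divergence is at $\rho\to0$. The region of fixed $r$ contributes $-4\bar tB/\epsilon$ to $\langle h\rangle$.

In the region $r=\rho\tau$ one has $u=\rho D$, with $D=1+\tau-2\sqrt{\tau\bar t}\cos\chi$. Its contribution is a tadpole minus a bubble in $2-2\epsilon$ dimensions:
$$2\bar t\rho^{-\epsilon}\int_0^\infty\! d\tau\,\tau^{-\epsilon}\Big\langle\frac{1-1/\tau}D\Big\rangle_\chi=2\bar t\rho^{-\epsilon}A\Big[\frac{t^{-\epsilon}}\epsilon-\int_0^1\!\frac{d\alpha}{[\alpha(1-\alpha\bar t)]^{1+\epsilon}}\Big]=\frac{4\bar tA}{\epsilon}\,\rho^{-\epsilon}\,{}_2F_1(\epsilon,-\epsilon;1-\epsilon;\bar t).$$
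The hypergeometric function equals $1-\epsilon^2\mathrm{Li}_2(\bar t)+O(\epsilon^3)$. The two regions add up to $-4\bar t\ln\rho$ at $\epsilon=0$. Their integral with $\int_0^1d\rho\,\rho^{-1-\epsilon}$ is
$$\bar t\,\Big[\frac2{\epsilon^2}-6\zeta_2+2\,\mathrm{Li}_2(\bar t)\Big]+O(\epsilon). \tag{A4}$$

### 4. The finite remainder

After subtracting the endpoint we may set $\epsilon=0$. Then $\langle1/u\rangle_\chi=[(r-\rho)^2+4r\bar r\xi]^{-1/2}$. With $\sigma=\sqrt{1-4\xi}$, the $r$ integrals are
$$\Big\langle\frac\rho{ru}-\frac1r\Big\rangle=\ln\frac{\rho^2}\xi,\qquad\Big\langle\frac{\bar\rho}{\bar ru}-\frac1{\bar r}\Big\rangle=\ln\frac{\bar\rho^2}\xi,$$
$$J\equiv\Big\langle\frac1u\Big\rangle=\frac1\sigma\ln\frac{1+\sigma}{1-\sigma},\qquad\Big\langle\frac ru\Big\rangle=\frac J2-\frac{(1-2\rho)(J-2)}{2\sigma^2}.$$
Therefore
$$\langle h\rangle+4\bar t\ln\rho=(2-4t)\ln\bar\rho-4t\rho\ln\frac\rho{\bar\rho}+(J+\ln\xi)+2t\bar\rho\,\big(\langle r/u\rangle-1-2\xi J\big). \tag{A5}$$

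To integrate this with $d\rho/\rho$, define $\Sigma[F]=-\sum_{m=0}^\infty F'(m)$ and $c(m)=\Gamma(1+2m)/\Gamma(1+m)^2$. Expansion in $\xi$ gives
$$J=\Sigma[c\,\xi^m],\qquad\langle r/u\rangle=\Sigma\big[(\rho(1+2m)-m)\,c\,\xi^m\big],\qquad G(t)=\Sigma\Big[\frac{t^m}{1+2m}\Big].$$
The $m=0$ terms of $\Sigma[c\,\xi^m]$ and $\Sigma[-m\,c\,\xi^m]$ are $-\ln\xi$ and $1$, and they cancel in Eq. (A5). The other terms are Euler integrals:
$$\int_0^1\!\frac{d\rho}\rho\,c\,\xi^m\,\Big\{1,\ \ (1+2m)\rho\bar\rho,\ \ m\bar\rho,\ \ 2\xi\bar\rho\Big\}=t^m\Big\{\frac1m,\ \ \frac12,\ \ \frac{1+m}{1+2m},\ \ \frac{t\,(2+m)}{(1+2m)(3+2m)}\Big\}.$$
The first three terms of Eq. (A5) thus integrate to $(4t-2)\zeta_2$, $0$ and $\zeta_2-\mathrm{Li}_2(\bar t)$. The last one gives
$$2t\Big[\Big(1-\ln t-\frac G2\Big)-\frac{3tG-G+2-\ln t}4\Big]=t\Big[1-\frac32\ln t-\frac{1+3t}2\,G\Big].$$
Adding Eq. (A4) and the bracket of Eq. (10) yields Eq. (12).

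## Appendix B: Rapidity integrals

### 1. Subtraction of the light-like soft factor

We regulate both $S$ and $S_{+-}$ with a factor $e^{-\delta\,v\cdot K}$ [24]. By reflection symmetry, $\frac12\ln S_{+-}$ is the part of $\ln S_{+-}$ in which $K$ has positive rapidity. Its integrand is the $t=0$ limit of ours, and there the rapidity equals $\eta-\frac12\ln\bar\rho$. The regulator can be removed in the difference, which leaves
$$\ln C(0,b;\zeta_0)=4C_A\sum_la_0^lN_l\,\frac{e^{l\epsilon(L-\gamma_E)}\,\Gamma(-l\epsilon)}{\Gamma(1-\epsilon)^{l-1}\,\Gamma(1+(l-1)\epsilon)}, \tag{B1}$$
$$N_l=\int d\eta\,\big[\varphi_l-\theta(\eta)\,\varphi_l(0)\big]+\tfrac12\langle\!\langle\ln\bar\rho\rangle\!\rangle.$$
Here $\langle\!\langle F\rangle\!\rangle$ is $\varphi_l(0)$ with $F(\rho)$ inserted in the integrand, and single emission has $\rho=0$.

One finds $N_1=-\frac12$. Let $H_\epsilon$ be the harmonic number. For the first term of Eq. (11), the two parts of $N_2$ are $-k(\epsilon)(1+H_\epsilon)/2\epsilon$ and $k(\epsilon)H_\epsilon/2\epsilon$. Hence
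$$N_2=-\frac{k(\epsilon)}{2\epsilon}+C_AN_A,\qquad N_A=N^{(0)}+\epsilon N^{(1)}+O(\epsilon^2).$$
Subtracting the poles of Eq. (B1) in the $\overline{\rm MS}$ scheme gives Eq. (15), with
$$\gamma_1=-2C_Ak_1+4C_A^2N^{(0)},\qquad c_2=C_Ak_2-2C_A^2N^{(1)}. \tag{B2}$$

From now on $\langle\!\langle\cdot\rangle\!\rangle$ refers to $\varphi_A$. At $t=\epsilon=0$, Eq. (A5) gives $\langle h\rangle=2\ln\bar\rho-4\ln\rho$. It follows that $\langle\!\langle\ln\bar\rho\rangle\!\rangle=O(\epsilon)$ and $\langle\!\langle\ln^2\bar\rho\rangle\!\rangle=-10\zeta_4+O(\epsilon)$.

### 2. Moments of $f$

We need two moments of $[f(t)-f(0)]/t$, where $f(0)=-2\zeta_2$:

| Term of $[f(t)-f(0)]/t$ | $\int_0^1dt$ | $\int_0^1dt\,\ln(\bar t/t)$ |
|---|---|---|
| $[\mathrm{Li}_2(\bar t)-\zeta_2]/t$ | $-2\zeta_3$ | $-\frac54\zeta_4$ |
| $1+6\zeta_2-2\,\mathrm{Li}_2(\bar t)$ | $3+4\zeta_2$ | $2\zeta_2-4\zeta_3$ |
| $-\ln^2t-\frac32\ln t$ | $-\frac12$ | $-\frac12\zeta_2-2\zeta_3$ |
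| $-\frac12(1+3t)G$ | $-\frac12-2\zeta_2$ | $\frac32\zeta_2+\frac92\zeta_3-6\zeta_2\ln2$ |

The first three rows are standard integrals. For the last row, $G+2tG'=-\ln t/\bar t$ and $G(1)=\frac32\zeta_2$ imply
$$\int_0^1dt\,G\,(\omega+2t\omega')=3\zeta_2\,\omega(1)+\int_0^1dt\,\frac{\omega\ln t}{\bar t}. \tag{B3}$$
We apply this with $\omega=1+t$ and with $\omega=(1+t)\ln(\bar t/t)-2+4\,\mathrm{artanh}\sqrt t/\sqrt t$. The second case uses $\int_0^1d\tau\,\mathrm{artanh}^2\tau/\tau=\frac78\zeta_3$.

Since $\int d\eta\,[\bar t-\theta(\eta)]=0$, the coefficient $N^{(0)}$ is half the sum of the first column of moments:
$$N^{(0)}=1+\zeta_2-\zeta_3.$$
This gives Eq. (16). Using $\int d\eta\,\eta\,[\bar t-\theta(\eta)]=-\zeta_2/4$, the second column gives
$$Y\equiv4\int d\eta\,\eta\,\big[\varphi_A-\theta(\eta)\varphi_A(0)\big]_{\epsilon=0}=3\zeta_2-6\zeta_2\ln2-\tfrac32\zeta_3+\tfrac{15}4\zeta_4. \tag{B4}$$

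### 3. The constant term

We obtain $N^{(1)}$ by comparison with a known observable, in the spirit of Ref. [25]. Define
$$\Omega=\int d\eta\,e^{-4\epsilon\eta}\varphi_A,\qquad\Omega_0=\langle\!\langle\bar\rho^{-2\epsilon}\rangle\!\rangle.$$
Separating the $\theta(\eta)$ term in $\Omega$ and expanding both weights in $\epsilon$, we find
$$N_A=\Omega-\frac{\Omega_0}{4\epsilon}+\epsilon\Big[Y+\tfrac12\langle\!\langle\ln^2\bar\rho\rangle\!\rangle\Big]+O(\epsilon^2). \tag{B5}$$

The quantity $\Omega_0$ involves only massless legs. With $F(\rho)={}_2F_1(1,1;1-\epsilon;\rho)$, the standard angular integral [26] gives
$$\langle h\rangle_{t=0}=-\frac{2B}\epsilon\,\big[1-2\rho F(\bar\rho)+\bar\rho F(\rho)\big].$$
We integrate the series term by term, whereupon the first two contributions cancel. Adding the massless one-loop current [27] gives
$$\Omega_0=\frac{2B^2}{\epsilon^2}\Big[1-\epsilon^2\sum_{j\ge1}\frac{(j-1)!}{(j-\epsilon)(1-2\epsilon)_j}\Big]-\frac{2A^2B\cos\pi\epsilon}{\epsilon^2}=-2\zeta_2-14\zeta_3\epsilon-15\zeta_4\epsilon^2+\dots \tag{B6}$$
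Here the sum equals $\zeta_2+5\zeta_3\epsilon+\frac{31}2\zeta_4\epsilon^2+\dots$.

The quantity $\Omega$ follows from the soft function of $\bar B\to X_s\gamma$. That function is integrated over all $K_T$ and over $\kappa$ up to a cut, and its massive line is incoming. Integrating Eq. (9) in the same way expresses its bare non-Abelian coefficients as
$$C_AK_A+T_Fn_fK_f=-\frac2\epsilon\,\frac{e^{2\gamma_E\epsilon}}{\Gamma(1-\epsilon)^2}\int d\eta\,e^{-4\epsilon\eta}\,\varphi_2^{\rm in}. \tag{B7}$$
Equation (20) of Ref. [28] states that
$$K_A=-\frac{11}{6\epsilon^3}+\Big(\frac{\pi^2}6-\frac1{18}\Big)\frac1{\epsilon^2}+\Big(9\zeta_3-\frac{55}{27}-\frac{23\pi^2}{36}\Big)\frac1\epsilon-\frac{326}{81}-\frac{361\pi^2}{108}+\frac{67\pi^4}{180}-\frac{85}9\zeta_3.$$
The first term of Eq. (11) contributes to Eq. (B7) the amount
$$-\frac{(11-7\epsilon)C_A-4(1-\epsilon)T_Fn_f}{2\epsilon^3(3-2\epsilon)}\,\Big(1+\zeta_2\epsilon^2-\tfrac{14}3\zeta_3\epsilon^3+\dots\Big),$$
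which reproduces the $K_f$ of Ref. [28]. Subtracting it from $K_A$, we obtain
$$\Omega^{\rm in}=-\frac{\zeta_2}{2\epsilon}+1+\zeta_2-\tfrac92\zeta_3+\epsilon\,(2+10\zeta_2+9\zeta_3-18\zeta_4).$$

Crossing the massive line affects only the one-loop current. By Eq. (2) of the second paper in Ref. [18], an incoming massive leg adds $12\zeta_2\,\epsilon\,t\ln t/\bar t$ to the square bracket displayed before Eq. (10). Thus $\varphi_A^{\rm in}-\varphi_A=-24\zeta_2\,\epsilon\,t\bar t\ln t$, and $\Omega=\Omega^{\rm in}-12\zeta_2\epsilon$ to this order.

Inserting these results in Eq. (B5), the pole cancels and the value of $N^{(0)}$ found above is recovered. The next order is
$$N^{(1)}=2+\zeta_2-6\zeta_2\ln2+\tfrac{15}2\zeta_3-\tfrac{31}2\zeta_4. \tag{B8}$$
Together with Eq. (B2), this gives Eq. (17).

### 4. The average entering the energy loss

With the weight $1/(\pi\sqrt{t\bar t})$, the four terms of $f$ have the following averages:

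| Term of $f$ | Average |
|---|---|
| $(1-2t)[\mathrm{Li}_2(\bar t)-3\zeta_2]$ | $2\ln2-1$ |
| $-t\ln^2t$ | $1+2\ln2-2\ln^22-\zeta_2$ |
| $t-\frac32t\ln t$ | $\frac32\ln2-\frac14$ |
| $-\frac12t(1+3t)G$ | $\frac14-\frac72\ln2$ |

The first follows by integration by parts, and the next two from derivatives of the Euler beta function. The last follows from Eq. (B3) with $\omega=-(3+t)\sqrt{\bar t/t}\,/\pi$. Their sum is
$$\int_0^1\frac{dt\,f(t)}{\pi\sqrt{t\bar t}}=2\ln2-2\ln^22-\zeta_2. \tag{B9}$$
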